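# A short proof of the Gentner–Rautenbach zero forcing bound, with a corrected list of exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentner and Rautenbach stated that a connected graph of order $n$ and maximum degree $\Delta\ge3$ satisfies $Z(G)\le\frac{\Delta-2}{\Delta-1}n$ unless it is one of five listed graphs. Their list omits $K_{3,3}$ with one edge subdivided. We give a short, self-contained proof of the corrected theorem for all $\Delta\ge 3$. In a graph violating the bound, a longest greedy forcing process ends at a pair of twins. Restarting the process there determines the graph.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Distinct vertices are *twins* if they have the same open neighbourhood or the same closed neighbourhood.

Suppose some vertices of $G=(V,E)$ are coloured. A coloured vertex $v$ with exactly one uncoloured neighbour $u$ may *force* $u$ to become coloured. A set is *zero forcing* if, starting with that set coloured, repeated forces colour all of $V$. The smallest size of such a set is $Z(G)$.

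### Previous results

Let $G$ be connected, of order $n$, minimum degree $\delta$ and maximum degree $\Delta\ge3$. Amos, Caro, Davila and Pepper [1] proved $Z(G)\le\frac{(\Delta-2)n+2}{\Delta-1}$. Caro and Pepper [5] used a greedy argument to lower the numerator by $\Delta-\delta$. The main theorem of Gentner and Rautenbach [6, Theorem 4] states that

$$Z(G)\le\frac{\Delta-2}{\Delta-1}\,n \tag{1}$$

holds if and only if $G\notin\{K_{\Delta+1},K_{\Delta,\Delta},K_{\Delta-1,\Delta},G_1,G_2\}$. Here, with $\vee$ denoting the join,

$$G_1=\overline{K_2}\vee(K_2\cup K_1),\qquad G_2=\overline{K_3}\vee 2K_2 .$$

Their proof takes a shortest cycle, treats girth $3$, $4$ and at least $5$ separately, and constructs more than a dozen starting sets in nested subcases. Brešar and Brezovnik [2, Section 3] gave a simpler proof for cubic graphs, also by cases on a shortest cycle. I know of no simpler proof of the general statement.

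### A missing exception

The statement in [6] is false for one graph. Take $K_{3,3}$ with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and subdivide $a_3b_3$ by a vertex $c$. Call the result $G_3$. It has $n=7$ and $\Delta=3$, so (1) would give a zero forcing set of size $3$.

A zero forcing set meets every pair of twins, since neither twin can be forced while both are uncoloured. By symmetry, the set is therefore $\{a_1,b_1,c\}$ or a subset of $\{a_1,a_2,a_3,b_1\}$. No force is possible from either of these two sets. Hence $Z(G_3)\ge4>7/2$.

We prove that this is the only omission.

**Theorem.** *A connected graph $G$ of order $n$ and maximum degree $\Delta\ge3$ satisfies (1) if and only if*
$$G\notin\{K_{\Delta+1},\ K_{\Delta,\Delta},\ K_{\Delta-1,\Delta},\ G_1,\ G_2,\ G_3\}.$$

For every graph other than $G_3$, this is exactly the assertion of [6].

### What is new

The contribution is the proof. It uses no shortest cycle and no case distinction by girth. One extremal choice produces twins, and the rest involves only forcing sequences of at most four steps. No external result is used.

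Three ideas are borrowed. The sequence formulation of zero forcing is due to Brešar et al. [3]. The greedy extension comes from [5] and is also used in [6]. Brešar and Brezovnik [2, Theorem 2.1] examine the last step of a greedy sequence in their work on Grundy domination.

The graph $G_3$ attains the Caro–Pepper bound. As reported in [4], the extremal graphs for that bound were characterized in [7], which I have not been able to consult. I therefore claim no priority for the example itself. The theorem is still quoted with five exceptions in [2] and [4].

## 2. Legal sequences

A nonempty sequence of vertices $\sigma=(v_1,\dots,v_k)$ *covers* the set $N[\sigma]=N[v_1]\cup\dots\cup N[v_k]$. It is *legal* if each $v_i$ has a neighbour $u_i$ that is not covered by the earlier terms. To display these witnesses we write $v_1\to u_1,\dots,v_k\to u_k$.

The maximum length $\ell$ of a legal sequence equals $n-Z(G)$. Indeed, in a legal sequence $N[v_i]$ contains no $u_j$ with $j>i$. So the $u_i$ are distinct, and $V\setminus\{u_1,\dots,u_k\}$ forces them in order. Conversely, the forcing vertices of any forcing process form a legal sequence.

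Put $d=\Delta-1\ge2$, and call $G$ *bad* if it violates (1). Equivalently, $G$ is bad if $n>d\ell$.

**The listed graphs are bad.** We have checked $G_3$, and $K_{\Delta+1}$ has $\ell=1$. In each of the other four graphs, any two distinct vertices that are not twins cover $V$. The first two terms of a legal sequence are distinct and are not twins. So these graphs have $\ell\le2$, while $n\ge2d+1$.

**Greedy extension.** Let $\sigma$ be legal with $N[\sigma]\ne V$. By connectivity, some $v\in N[\sigma]$ has a neighbour outside $N[\sigma]$. Like every vertex of $N[\sigma]$, it also has a neighbour inside. Appending $v$ therefore gives a legal sequence and covers at most $d$ new vertices.

**Lemma.** *Let $G$ be bad, and let $\sigma$ be a legal sequence of length $k$.*

**(A)** *We have $|N[\sigma]|\ge dk+1$.*

**(B)** *If equality holds, in which case we call $\sigma$* tight, *then every vertex of $N[\sigma]$ with at least two neighbours in $N[\sigma]$ has all its neighbours in $N[\sigma]$.*

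*Proof.* Extend $\sigma$ greedily until it covers $V$, say in $m$ steps. Then $d(k+m)<n\le|N[\sigma]|+dm$, which gives (A). Appending a vertex that violates (B) would give a legal sequence covering at most $d-1$ new vertices, contrary to (A). $\square$

## 3. Every bad graph is on the list

Let $G$ be bad and not complete.

### Step 1. The graph has twins

Fix a vertex $v_1$ of degree $\delta$. Take a longest legal sequence $(v_1,\dots,v_k)$ starting at $v_1$ in which every term after the first covers at most $d$ new vertices. By greedy extension, every such longest sequence covers $V$. As $G$ is not complete, $k\ge2$. Let $F$ be the set of vertices newly covered by $v_k$. Then

$$dk+1\le n\le(\delta+1)+d(k-2)+|F|. \tag{2}$$

If $|F|=1$, this gives $2d-1\le\delta\le d+1$. Then $d=2$, $\delta=3$ and $n=2k+1$, which is impossible because a cubic graph has even order.

So $F$ contains distinct vertices $r,r'$. Replacing $v_k$ by any neighbour $w$ of $r$ gives another longest sequence of the same kind. It must cover $r'$, so $w\in N[r']$. Thus $N(r)\subseteq N[r']$, and likewise $N(r')\subseteq N[r]$. Hence $r$ and $r'$ are twins.

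### Step 2. One open neighbourhood contains another

We show that $N(x)\subseteq N(y)$ for some distinct vertices $x,y$. This is immediate if the twins $r,r'$ are nonadjacent, so suppose $N[r]=N[r']=X$.

Since $|X|\le d+2\le 2d<n$ by (2), some $s\in X$ has a neighbour outside $X$. The vertex $s$ is adjacent to both $r$ and $r'$, so the legal sequence $(r,s)$ covers at most $(d+2)+(d-1)=2d+1$ vertices. By (A), it is tight, $|X|=d+2\ge4$, and $N(s)\cap X=\{r,r'\}$.

Choose $a\in X\setminus\{r,r',s\}$. It is adjacent to $r$ and $r'$, so by (B) the sequence $(a,r,s)$ covers the same set as $(r,s)$. By (A), it is not legal. But $a\to r,\ r\to s$ is legal, so $N(s)\subseteq N[a]\cup X$. Since $N(s)\cap X=\{r,r'\}\subseteq N(a)$, we obtain $N(s)\subseteq N(a)$.

### Step 3. Such a pair determines the graph

Renaming vertices, take distinct $r,r'$ with $N(r)\subseteq N(r')$. Define

$$S=N(r),\qquad R=\{v\in V: S\subseteq N(v)\},\qquad T_s=N(s)\setminus(R\cup S)\quad(s\in S).$$

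The sets $R$ and $S$ are disjoint and completely joined, and $r,r'\in R$. Hence

$$2\le|R|\le d+1,\qquad |S|\le d+1,\qquad |T_s|\le d+1-|R|.$$

For each $s\in S$, the sequence $r\to s,\ s\to r'$ is legal and covers $R\cup S\cup T_s$. No vertex lies in every $T_s$, since it would then belong to $R$. So either all the sets $T_s$ are empty, or two of them differ.

**Case 1: all the sets $T_s$ are empty.** By (A), $|R|+|S|\ge2d+1$. If $|R|=|S|=d+1$, then $G=K_{\Delta,\Delta}$. Otherwise $\{R,S\}=\{P,Q\}$ with $|P|=d$ and $|Q|=d+1$. Then $(r,s)$ is tight, so (B) and connectivity give $V=P\cup Q$. By the degree bound, $P$ is independent and every component of $G[Q]$ is $K_1$ or $K_2$.

If $G[Q]$ has no edge, then $G=K_{\Delta-1,\Delta}$. Suppose it has an edge $xx'$. If it had two further components, containing $y$ and $z$ respectively, then for any $p\in P$ the sequence

$$y\to p,\quad x\to x',\quad p\to z$$

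would be legal. This contradicts (A), since $n=2d+1\le3d$. As $|Q|\ge3$, it follows that $G[Q]$ is $K_2\cup K_1$ or $2K_2$. Thus $G$ is $G_1$ or $G_2$.

**Case 2: two of the sets $T_s$ differ.** Whenever $T_s\ne T_{s'}$, one of $(r,s,s')$ and $(r,s',s)$ is legal, so (A) gives

$$3d+1\le|R|+|S|+|T_s\cup T_{s'}|\le|R|+(d+1)+2(d+1-|R|)\le3d+1 .$$

Equality holds throughout. So this sequence is tight, $R=\{r,r'\}$, $|S|=d+1\ge3$, and

$$T_s\ne T_{s'}\ \Longrightarrow\ T_s\text{ and }T_{s'}\text{ are disjoint sets of size }d-1. \tag{3}$$

Fix such a pair $s,s'$, and put $D=R\cup S\cup T_s\cup T_{s'}$. By the degree bound, $N(s)=R\cup T_s$ and $N(s')=R\cup T_{s'}$.

Take a third vertex $s''\in S$. By symmetry we may assume $T_{s''}\ne T_{s'}$. By (B) we have $T_{s''}\subseteq T_s\cup T_{s'}$, so (3) gives $T_{s''}=T_s$.

Choose $t\in T_s$. It is adjacent to $s$ and $s''$, so $N[t]\subseteq D$ by (B). The four vertices $r,s,s',t$ thus cover only $3d+1$ vertices, and by (A) no ordering of them is legal. We use this twice.

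* If some $t'\in T_{s'}$ were not adjacent to $t$, then $t\to s,\ s\to r,\ r\to s',\ s'\to t'$ would be legal. So, by the degree bound, $N(t)=\{s,s''\}\cup T_{s'}$.
* If $T_s$ contained a vertex $t^*\ne t$, then $r\to s,\ t\to t',\ s'\to r',\ s\to t^*$ would be legal for any $t'\in T_{s'}$. So $T_s=\{t\}$.

By (3), $d=2$ and $T_{s'}$ consists of a single vertex $t'$. The edges found so far form $K_{3,3}$ with sides $\{r,r',t\}$ and $\{s,s',s''\}$, with the edge $ts'$ subdivided by $t'$. The six vertices other than $t'$ already have degree $3=\Delta$, and $t'$ has no neighbour outside $D$ by (B). Hence $G=G_3$. $\blacksquare$

## 4. Where the original argument misses $G_3$

In the girth-four case, the arXiv version of [6] considers a cycle $v_1v_2v_3v_4$ with $N(v_2)=N(v_4)$ and $N(v_1)\not\subseteq N(v_3)$. It shows that $v_1$ and $v_3$ have no common neighbour besides $v_2$ and $v_4$. It then extends this "by symmetry" to all pairs of neighbours of $v_2$ (printed there as $u_2$).

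That extension fails for a pair of twins. In $G_3$, take the cycle $b_3a_1b_1a_2$. The neighbours $b_1,b_2$ of $a_1$ have the further common neighbour $a_3$.
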